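\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{nn}{}[section]

\newcommand{\dF}{\delta_{\mathrm{Fal}}}
\newcommand{\mc}{\mu_{\mathrm{can}}}
\newcommand{\mt}{\mu_{\tau}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^{c}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Effective bounds for Faltings's delta function\\ through random divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The intersection theory of S.~J.~Arakelov \cite{Arakelov} attaches a Green's function to every
compact Riemann surface $X$ of genus $g_{X}>0$. In \cite{Faltings}, G.~Faltings compared this
function with the Riemann theta function. The constant arising in the comparison is Faltings's
delta function $\dF(X)$, which supplies the archimedean term of the arithmetic Noether formula.

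For $g_{X}>1$, J.~Jorgenson and J.~Kramer expressed $\dF(X)$ in \cite{JK09} through the Selberg
zeta function and the hyperbolic heat kernel. Their identity combines C.~Soul\'e's formula for
$\dF(X)$ in terms of analytic torsion \cite{Soule}, the Polyakov formula, P.~Sarnak's evaluation
of the hyperbolic determinant, and a heat kernel formula for the canonical metric. In answer to a
question of A.~N.~Parshin, they deduced from it an effective upper bound for $\dF(X)$, linear in
$g_{X}$, for unramified coverings $X$ of a fixed surface; this is Theorem~6.1 of \cite{JK14}. The
deduction requires estimates for the heat kernel on forms, as well as the effective prime geodesic
theorem of \cite{FJK}. Recently, Jorgenson, Kramer, L.~Smajlovi\'c, and P.~Spilioti replaced these
last two ingredients by heat trace estimates and a mean value inequality; see Remark~3.10 of
\cite{JKSS}. Their argument still starts from the identity of \cite{JK09}.

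In this note we prove Theorem~6.1 of \cite{JK14} directly from Faltings's definition, without
analytic torsion, zeta functions, heat kernels, or any counting of geodesics or lattice points.
Let $\ell_{X}$ be the length of the shortest closed geodesic on $X$ and $\lambda_{X,1}$ the first
non-zero eigenvalue of the hyperbolic Laplacian. Theorem~\ref{5.1} asserts that
\begin{align*}
\dF(X)\leq 16\,g_{X}\bigg(2+\frac{\coth^{2}(\ell_{X}/4)}{\lambda_{X,1}}\bigg).
\end{align*}
This contains the theorem of Jorgenson and Kramer, with $10$ in place of their constant $10^{15}$,
and also its two corollaries; see Corollaries~\ref{5.2} and~\ref{5.3}.

The idea is as follows. Faltings's definition computes $\dF(X)$ from a value of the theta
function, a determinant of $1$-forms, and a sum of Green's functions over pairs of points. We fix
a divisor class $L$ at which the theta function is not small. The difficulty then lies in the sum,
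whose number of terms is quadratic in $g_{X}$. We write $L=A+B-C-Q$, where $Q$ is a random point
and $A$, $B$, $C$ are random effective divisors of degree $g_{X}$. Although these four are tied by
a relation, they can be taken to be \emph{pairwise} independent, and then the sum has a mean value
of the favorable sign and can be dropped. The determinant is handled by Hadamard's inequality and
one application of the Poincar\'e inequality.

Several ingredients are known, and we prove them only to keep the note self-contained.
Lemma~\ref{3.2} is a form of the bosonization formula; compare \cite{Fay}, \cite{Faltings}, and
\cite{ABMNV}. The distribution in Lemma~\ref{3.3} was studied by R.~Wilms in section~3 of
\cite{Wilms17}, and the inequality in that lemma amounts to the non-negativity of the invariant of
N.~Kawazumi \cite{Kawazumi} and S.-W.~Zhang \cite{Zhang}. Lemma~\ref{4.1} is the classical mean
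value bound, which is used in \cite{JKSS} too. Lemma~\ref{4.2} combines a cut-off logarithm, in
the spirit of F.~Merkl \cite{Merkl}, with a spectral gap estimate like Proposition~4.1 of
\cite{JK09}. The work closest in method is \cite{Wilms23}, where Wilms bounds sums of Green's
functions by applying Hadamard's inequality to an identity of Fay and averaging. Pairwise
independent triples of the shape $A$, $B$, $A+B$ are a standard device in probability theory;
their use in Proposition~\ref{3.4} is, as far as we know, new.

Section~2 collects the definitions and the facts that we take from \cite{Arakelov} and
\cite{Faltings}. In section~3, we bound $\dF(X)$ by means of a random determinant, whose entries
are estimated in section~4. The effective bounds follow in section~5.

\section{Basic notations}

\begin{nn}\label{2.1}
\textbf{Metrics and coordinates.} Throughout, $X$ is a compact connected Riemann surface of genus
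$g=g_{X}>1$, and $\mu_{\mathrm{hyp}}$ is the area form of its metric of curvature $-1$. We rescale
this metric by putting
\begin{align*}
\tau:=\tanh(\ell_{X}/4),\qquad\mt:=\frac{\mu_{\mathrm{hyp}}}{4\tau^{2}},\qquad
\Lambda:=4\tau^{2}\lambda_{X,1}.
\end{align*}
Gradients and pointwise norms $\vert\cdot\vert$ refer to $\mt$. For a $(1,0)$-form $\alpha$, our
normalization is $\frac{i}{2}\alpha\wedge\overline{\alpha}=\vert\alpha\vert^{2}\mt$, so that
$\vert 2\partial u\vert=\vert\nabla u\vert$ for real functions $u$. Since $\Lambda$ is the first
non-zero eigenvalue for $\mt$, we have the Poincar\'e inequality
\begin{align}
\label{poincare}
\min_{c\in\mathbb{R}}\int_{X}(u-c)^{2}\mt\leq\frac{1}{\Lambda}\int_{X}\vert\nabla u\vert^{2}\mt.
\end{align}
The open disc $U_{Q}$ of hyperbolic radius $\ell_{X}/2$ about a point $Q\in X$ is embedded, and it
corresponds to the disc $\vert w\vert<\tau$ in the Poincar\'e model. In the coordinate
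$z=x+iy:=w/\tau$, we thus have
\begin{align}
\label{chart}
U_{Q}=\{\vert z\vert<1\},\qquad z(Q)=0,\qquad
\mt=\frac{\dd x\wedge\dd y}{(1-\tau^{2}\vert z\vert^{2})^{2}},\qquad\vert\dd z\vert(Q)=1.
\end{align}
Let $\omega_{1},\ldots,\omega_{g}$ be a basis of the holomorphic $1$-forms on $X$, orthonormal for
$\frac{i}{2}\int_{X}\alpha\wedge\overline{\beta}$. The canonical metric is given by the
probability measure
\begin{align*}
\mc:=\frac{1}{g}\sum_{a=1}^{g}\vert\omega_{a}\vert^{2}\mt.
\end{align*}
\end{nn}

\begin{nn}\label{2.2}
\textbf{Green's function.} We write $\ddc:=\frac{i}{\pi}\partial\overline{\partial}$, so that
$\int_{X}u\,\ddc\overline{u}=-\frac{1}{2\pi}\int_{X}\vert\nabla u\vert^{2}\mt$. Arakelov's Green's
function $G(P,Q)$ is symmetric, the difference $\log G(P,Q)-\log\vert z(P)-z(Q)\vert$ is smooth
in any local coordinate $z$, and
\begin{align}
\label{green}
\ddc\log G(\cdot,Q)=\delta_{Q}-\mc,\qquad\int_{X}\log G(\cdot,Q)\,\mc=0,
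\end{align}
where $\delta_{Q}$ is the Dirac measure. We extend $G(P,\cdot)$ multiplicatively to divisors. The
Arakelov metric on $1$-forms is defined by
\begin{align}
\label{arakelov}
\Vert\dd z\Vert_{\Ar}(Q):=\lim_{P\rightarrow Q}\frac{\vert z(P)-z(Q)\vert}{G(P,Q)}.
\end{align}
By \cite{Arakelov}, it is admissible: for every meromorphic $1$-form $\alpha\neq 0$, the function
$\Vert\alpha\Vert_{\Ar}$ is a constant multiple of $G(\cdot,\mathrm{div}(\alpha))$.
\end{nn}

\begin{nn}\label{2.3}
\textbf{Theta function and delta function.} Let $\Pic^{d}(X)$ be the set of divisor classes of
degree $d$, equipped with its translation invariant probability measure, which we call uniform.
Let $K$ be the canonical class. The norm $\Vert\theta\Vert$ of the Riemann theta function is a
continuous function on $\Pic^{g-1}(X)$, which vanishes exactly at the effective classes and
satisfies
\begin{align}
\label{theta}
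\Vert\theta\Vert(K-L)=\Vert\theta\Vert(L),\qquad
\int_{\Pic^{g-1}(X)}\Vert\theta\Vert^{2}=2^{-g/2}.
\end{align}
Faltings's delta function is defined by the identity
\begin{align}
\label{faltings}
e^{\dF(X)/8}\,\Vert\theta\Vert(P_{1}+\ldots+P_{g}-Q)=
\big\Vert\det\big(\omega_{a}(P_{j})\big)\big\Vert_{\Ar}\,
\frac{\prod_{j}G(P_{j},Q)}{\prod_{j<j'}G(P_{j},P_{j'})}
\end{align}
for distinct points $P_{1},\ldots,P_{g},Q$; the determinant is an element of the tensor product of
the cotangent lines at the $P_{j}$. For these facts, see \cite{Faltings}, pp.~401--402, or
section~2 of \cite{Wilms17}. By \eqref{faltings} and continuity, for every effective divisor $R$
of degree $g$, the function $P\mapsto\Vert\theta\Vert(R-P)$ is a constant multiple of $G(P,R)$.
\end{nn}

\section{Faltings's delta function in terms of random divisors}

\begin{nn}\label{3.1}
\textbf{A matrix of differentials.} We first extend \eqref{faltings} to divisors with several
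negative points. For $Q\in X$, put $\eta_{Q}:=2\partial\log G(\cdot,Q)$. Near $Q$, this form
differs from $\dd z/z$ by a smooth form. Away from $Q$, the form $\overline{\partial}\eta_{Q}$ does
not depend on $Q$, by \eqref{green}. Hence, if the points $Q_{k}$ are distinct and
$\sum_{k}c_{k}=0$, then $\sum_{k}c_{k}\eta_{Q_{k}}$ is meromorphic, with at most simple poles at
the $Q_{k}$, of residues $c_{k}$, and no other poles.

For $n\geq 1$, $m:=g+n-1$, and distinct points $P_{1},\ldots,P_{m},Q_{1},\ldots,Q_{n}$, we define
the square matrix
\begin{align*}
M:=\begin{pmatrix}
\omega_{1}(P_{1})&\cdots&\omega_{g}(P_{1})&\eta_{Q_{1}}(P_{1})&\cdots&\eta_{Q_{n}}(P_{1})\\
\vdots&&\vdots&\vdots&&\vdots\\
\omega_{1}(P_{m})&\cdots&\omega_{g}(P_{m})&\eta_{Q_{1}}(P_{m})&\cdots&\eta_{Q_{n}}(P_{m})\\
0&\cdots&0&1&\cdots&1
\end{pmatrix}.
\end{align*}
\end{nn}

\begin{nn}\label{3.2}
\textbf{Lemma.} \emph{For all such points, we have}
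\begin{align}
\label{boson}
e^{\dF(X)/8}\,\Vert\theta\Vert\bigg(\sum_{j=1}^{m}P_{j}-\sum_{k=1}^{n}Q_{k}\bigg)=
\Vert\det M\Vert_{\Ar}\,
\frac{\prod_{j,k}G(P_{j},Q_{k})}{\prod_{j<j'}G(P_{j},P_{j'})\prod_{k<k'}G(Q_{k},Q_{k'})}.
\end{align}
\begin{proof}
We use induction on $n$, the case $n=1$ being \eqref{faltings}. Let $n>1$ and
$D:=\sum_{j<m}P_{j}-\sum_{k<n}Q_{k}$. Since $m-1\geq g$, we have $\Vert\theta\Vert(D)\neq 0$ for
points in general position, and by continuity it suffices to treat this case. We view both sides
of \eqref{boson} as functions of $P:=P_{m}$, and trivialize the cotangent lines at the other
$P_{j}$ by vectors of Arakelov norm $1$.

Expansion along the $m$-th row gives $\det M=\alpha(P)$, where
$\alpha=\sum_{a}b_{a}\omega_{a}+\sum_{k}c_{k}\eta_{Q_{k}}$. As a determinant with two equal rows
is zero, we have $\sum_{k}c_{k}=0$, and $\alpha$ vanishes at $P_{1},\ldots,P_{m-1}$. Moreover,
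$c_{n}=\pm\det M'$, where $M'$ is the matrix formed without $P_{m}$ and $Q_{n}$, so $c_{n}\neq 0$
by the induction hypothesis. Thus $\alpha$ is a non-zero meromorphic form, and
\begin{align*}
R:=\mathrm{div}(\alpha)-\sum_{j<m}P_{j}+\sum_{k\leq n}Q_{k}
\end{align*}
is an effective divisor of degree $g$ in the class $K-D+Q_{n}$. By admissibility, the right-hand
side of \eqref{boson} is a constant multiple of $G(P,R)$. So is the left-hand side, because
$\Vert\theta\Vert(D-Q_{n}+P)=\Vert\theta\Vert(R-P)$ by \eqref{theta}.

Now let $P\rightarrow Q_{n}$. By \eqref{arakelov}, the product
$\Vert\alpha\Vert_{\Ar}(P)\,G(P,Q_{n})$ tends to $\vert c_{n}\vert=\Vert\det M'\Vert_{\Ar}$, while
the remaining factors containing $P$ or $Q_{n}$ cancel in the limit. The two sides of
\eqref{boson} therefore tend to the two sides of the formula for $n-1$. These are equal and
non-zero, so the two constants agree.
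\end{proof}
\end{nn}

By Jacobi's inversion theorem, almost every class in $\Pic^{g}(X)$ contains exactly one effective
divisor, and this divisor consists of $g$ distinct points. By \emph{the points} of a random class
we mean these points, listed in a uniformly random order which is chosen independently of
everything else. We denote mean values by $\E$.

\begin{nn}\label{3.3}
\textbf{Lemma.} \emph{Let $R_{1},\ldots,R_{g}$ be the points of a uniform random class in
$\Pic^{g}(X)$. Then each $R_{j}$ has distribution $\mc$, and $\E\log G(R_{j},R_{k})$ is finite and
non-negative for $j\neq k$.}
\begin{proof}
Put $\nu_{ab}:=\frac{i}{2}\omega_{a}\wedge\overline{\omega}_{b}$. The map
$X^{g}\rightarrow\Pic^{g}(X)$ has Jacobian determinant $\det(\omega_{a}(R_{j}))$, so the
distribution of $(R_{1},\ldots,R_{g})$ is proportional to
\begin{align*}
\big\vert\det\big(\omega_{a}(R_{j})\big)\big\vert^{2}\mt^{\otimes g}=
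\sum_{p,q\in\mathfrak{S}_{g}}\mathrm{sgn}(pq)\,
\nu_{p(1)q(1)}\otimes\cdots\otimes\nu_{p(g)q(g)}.
\end{align*}
By orthonormality, this measure has mass $g!$, and only the terms with $q=p$ or $q=p\circ(1\,2)$
survive the integration over $R_{3},\ldots,R_{g}$. Hence every pair $(R_{j},R_{k})$ has the
distribution
\begin{align*}
\frac{1}{g(g-1)}\bigg(g^{2}\,\mc\otimes\mc-\sum_{a,b}\nu_{ab}\otimes\overline{\nu}_{ab}\bigg),
\end{align*}
whose marginals are $\mc$. The integral of $\log G$ against $\mc\otimes\mc$ vanishes. For
$\nu=\nu_{ab}$, the function $u:=\int_{X}\log G(\cdot,Q)\,\nu(Q)$ satisfies
$\ddc u=\nu-(\int_{X}\nu)\mc$ and $\int_{X}u\,\mc=0$ by \eqref{green}. The claim now follows from
\[
\int_{X^{2}}\log G\,\,\nu\otimes\overline{\nu}=\int_{X}u\,\overline{\nu}=
\int_{X}u\,\ddc\overline{u}\leq 0.\qedhere
\]
\end{proof}
\end{nn}

\begin{nn}\label{3.4}
\textbf{Proposition.} \emph{There are random points $P_{1},\ldots,P_{2g},Q_{1},\ldots,Q_{g+1}$ of
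$X$, almost surely distinct, such that every pair $(P_{j},Q_{k})$ has distribution
$\mc\otimes\mc$ and the associated matrix $M$ satisfies}
\begin{align*}
\frac{\dF(X)}{8}\leq\frac{g}{4}\log(2)+\E\log\Vert\det M\Vert_{\Ar}.
\end{align*}
\begin{proof}
By \eqref{theta}, we can fix $L\in\Pic^{g-1}(X)$ with $\Vert\theta\Vert(L)\geq 2^{-g/4}$. Choose
independently two uniform classes $A,B\in\Pic^{g}(X)$ and a point $Q_{g+1}$ with distribution
$\mc$, and put
\begin{align*}
C:=A+B-Q_{g+1}-L\in\Pic^{g}(X).
\end{align*}
Given $A$ and $Q_{g+1}$, the class $C$ is a translate of $B$, hence uniform. The same holds with
$A$ and $B$ interchanged. Thus $C$ is uniform, and $A$, $B$, $C$, $Q_{g+1}$ are pairwise
independent.

Let $P_{1},\ldots,P_{g}$ be the points of $A$, let $P_{g+1},\ldots,P_{2g}$ be those of $B$, and let
$Q_{1},\ldots,Q_{g}$ be those of $C$. Together with the single point $Q_{g+1}$, this gives four
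groups of points. Two points from different groups are independent and, by Lemma~\ref{3.3}, have
distribution $\mc$. Hence they are almost surely distinct, and $\log G$ has mean value $0$ on this
pair. On two points from the same group, $\log G$ has non-negative mean value by Lemma~\ref{3.3}.

We now take logarithms and mean values in \eqref{boson}, with $n=g+1$. The left-hand side of
\eqref{boson} is the constant $e^{\dF(X)/8}\Vert\theta\Vert(L)$, and each factor of the numerator
on the right joins two different groups. We obtain
\[
\frac{\dF(X)}{8}+\log\Vert\theta\Vert(L)\leq\E\log\Vert\det M\Vert_{\Ar}.\qedhere
\]
\end{proof}
\end{nn}

\section{Effective bounds for the differentials}

\begin{nn}\label{4.1}
\textbf{Lemma.} \emph{We have $\sum_{a}\vert\omega_{a}\vert^{2}\leq 1/\pi$ on $X$, that is,
$\mc\leq\mt/(\pi g)$.}
\begin{proof}
Let $Q\in X$. After a unitary change of basis, $\omega_{2},\ldots,\omega_{g}$ vanish at $Q$. Write
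$\omega_{1}=f\,\dd z$ in the coordinate \eqref{chart}. The mean value inequality gives
$\pi\vert f(0)\vert^{2}\leq\int_{U_{Q}}\vert f\vert^{2}\,\dd x\wedge\dd y\leq 1$.
\end{proof}
\end{nn}

In order to estimate $\eta_{Q}$ and the Arakelov metric, we split off the singularity of the
Green's function. Using the coordinate \eqref{chart}, we write
\begin{align*}
\log G(\cdot,Q)=\psi_{Q}+h_{Q},\qquad\text{where}\quad\psi_{Q}:=
\begin{cases}
\log\vert z\vert+(1-\vert z\vert^{2})/2&\text{on }U_{Q},\\
0&\text{elsewhere}.
\end{cases}
\end{align*}

\begin{nn}\label{4.2}
\textbf{Lemma.} \emph{For every $Q\in X$ and every cotangent vector $\alpha$ of type $(1,0)$ at
$Q$, we have}
\begin{align*}
\text{(i)}\,\int_{X}\vert\nabla\psi_{Q}\vert\,\mt\leq 2\pi,\qquad
\text{(ii)}\,\int_{X}\vert\nabla h_{Q}\vert^{2}\mt\leq\frac{6\pi}{\Lambda},\qquad
\text{(iii)}\,\,\Vert\alpha\Vert_{\Ar}\leq e^{3/\Lambda-1/4}\,\vert\alpha\vert.
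\end{align*}
\begin{proof}
We drop the index $Q$ from $\psi_{Q}$ and $h_{Q}$.

(i) The euclidean gradient of $\psi$ has length $(1-\vert z\vert^{2})/\vert z\vert$. By
\eqref{chart} and $\tau<1$, we get
\begin{align*}
\int_{X}\vert\nabla\psi\vert\,\mt=\int_{\vert z\vert<1}\frac{1-\vert z\vert^{2}}{\vert z\vert}\,
\frac{\dd x\wedge\dd y}{1-\tau^{2}\vert z\vert^{2}}\leq
\int_{\vert z\vert<1}\frac{\dd x\wedge\dd y}{\vert z\vert}=2\pi.
\end{align*}

(ii) Let $\sigma$ be the probability measure $\frac{1}{\pi}\dd x\wedge\dd y$ on $U_{Q}$. Since
$\psi$ and its gradient vanish for $\vert z\vert=1$, we have
\begin{align*}
\ddc\psi=\delta_{Q}-\sigma,\qquad\ddc h=\sigma-\mc.
\end{align*}
The function $h$ is smooth near $Q$ and has a Lipschitz gradient on $X$, which justifies the
integrations by parts below. Put
\begin{align*}
I:=\frac{1}{2\pi}\int_{X}\vert\nabla h\vert^{2}\mt=\int_{X}h\,(\mc-\sigma).
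\end{align*}
By Lemma~\ref{4.1} and \eqref{chart}, the densities of the probability measures $\mc$ and $\sigma$
with respect to $\mt$ are at most $1/(2\pi)$ and $1/\pi$, respectively. As they are non-negative,
their difference has squared $L^{2}$-norm at most $3/(2\pi)$. The last integral does not change
when a constant is subtracted from $h$. Therefore, the Cauchy--Schwarz inequality and
\eqref{poincare} give $I^{2}\leq\frac{2\pi I}{\Lambda}\cdot\frac{3}{2\pi}$, that is,
$I\leq 3/\Lambda$.

(iii) Green's identity $\int_{X}h\,\ddc\psi=\int_{X}\psi\,\ddc h$ reads
\begin{align*}
h(Q)=\int_{X}h\,\sigma+\int_{X}\psi\,(\sigma-\mc).
\end{align*}
Here $\int_{X}h\,\sigma=\int_{X}h\,\mc-I=-\int_{X}\psi\,\mc-I$, by \eqref{green}. Furthermore,
$\psi\leq 0$ and $\int_{X}\psi\,\sigma=\int_{0}^{1}(2\log(r)+1-r^{2})\,r\,\dd r=-1/4$. It follows
that $h(Q)\geq-I-1/4$, and \eqref{arakelov} yields
\begin{align*}
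\log\Vert\dd z\Vert_{\Ar}(Q)=-h(Q)-\frac{1}{2}\leq\frac{3}{\Lambda}-\frac{1}{4}.
\end{align*}
Since $\vert\dd z\vert(Q)=1$, this is the assertion.
\end{proof}
\end{nn}

\section{Effective bounds for the delta function}

\begin{nn}\label{5.1}
\textbf{Theorem.} \emph{Every compact Riemann surface $X$ of genus $g_{X}>1$ satisfies}
\begin{align*}
\dF(X)\leq 16\,g_{X}\bigg(2+\frac{\coth^{2}(\ell_{X}/4)}{\lambda_{X,1}}\bigg).
\end{align*}
\begin{proof}
Let $M$ be the random matrix of Proposition~\ref{3.4}. For $j\leq 2g$, let $\rho_{j}$ be the
euclidean length of its $j$-th row, the entries being measured by $\vert\cdot\vert$. The last row
has length $\sqrt{g+1}$, so Hadamard's inequality and Lemma~\ref{4.2}~(iii) give
\begin{align}
\label{hadamard}
\log\Vert\det M\Vert_{\Ar}\leq\frac{1}{2}\log(g+1)+2g\bigg(\frac{3}{\Lambda}-\frac{1}{4}\bigg)+
\sum_{j=1}^{2g}\log(\rho_{j}).
\end{align}
Since $\vert\eta_{Q}\vert\leq\vert\nabla\psi_{Q}\vert+\vert\nabla h_{Q}\vert$, Lemma~\ref{4.1} and
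the triangle inequality show that
\begin{align*}
\rho_{j}\leq 1+\sum_{k=1}^{g+1}\vert\nabla\psi_{Q_{k}}(P_{j})\vert+
\bigg(\sum_{k=1}^{g+1}\vert\nabla h_{Q_{k}}(P_{j})\vert^{2}\bigg)^{1/2}.
\end{align*}
For each $k$, the point $P_{j}$ is independent of $Q_{k}$ and has distribution
$\mc\leq\mt/(\pi g)$. By Lemma~\ref{4.2}~(i), (ii), the concavity of the square root, and
$g+1\leq 3g/2$, we find
\begin{align*}
\E\,\rho_{j}\leq 1+\frac{g+1}{\pi g}\cdot 2\pi+
\bigg(\frac{g+1}{\pi g}\cdot\frac{6\pi}{\Lambda}\bigg)^{1/2}\leq 4+\frac{3}{\sqrt{\Lambda}}.
\end{align*}
For $t\geq 0$, we have $\log(4+3t)\leq\log(4)+3t/4\leq 2+t^{2}$. Jensen's inequality thus gives
$\E\log(\rho_{j})\leq 2+1/\Lambda$. From Proposition~\ref{3.4} and \eqref{hadamard}, we now obtain
\begin{align*}
\frac{\dF(X)}{8}\leq\bigg(\frac{g}{4}\log(2)+\frac{1}{2}\log(g+1)-\frac{g}{2}\bigg)+4g+
\frac{8g}{\Lambda}.
\end{align*}
The term in parentheses is negative, because $(g+1)^{2}\leq 3^{g}$ and $\log(6)<2$. Substituting
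$\Lambda=4\tanh^{2}(\ell_{X}/4)\,\lambda_{X,1}$ finishes the proof.
\end{proof}
\end{nn}

To state the results of \cite{JK14}, we use its notations
\begin{align*}
\lambda_{X}:=\frac{1}{2}\min\bigg\{\lambda_{X,1},\frac{7}{64}\bigg\},\qquad
s_{X,1}:=\frac{1}{2}+\sqrt{\frac{1}{4}-\lambda_{X,1}}\,,
\end{align*}
where $s_{X,1}$ is read as its real part $1/2$ if $\lambda_{X,1}>1/4$. We have
$\coth(t)\leq(1-e^{-t})^{-1}$ for $t>0$, as well as $16/\lambda_{X,1}\leq 8/\lambda_{X}$ and
$32\leq 2/\lambda_{X}$. Hence Theorem~\ref{5.1} implies
\begin{align}
\label{final}
\dF(X)\leq\frac{10}{(1-e^{-\ell/4})^{2}}\,\frac{g_{X}}{\lambda_{X}}\qquad
\text{whenever }0<\ell\leq\ell_{X}.
\end{align}

\begin{nn}\label{5.2}
\textbf{Corollary} (Theorem~6.1 of \cite{JK14})\textbf{.} \emph{If $X$ is a finite unramified
covering of a compact Riemann surface $X_{0}$ of genus $g_{X_{0}}>1$, then
\begin{align*}
\dF(X)\leq\frac{D_{4}\,g_{X_{0}}\,e^{8\pi g_{X_{0}}/\ell_{X_{0}}+\ell_{X_{0}}}}
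{(1-e^{-\ell_{X_{0}}/4})^{5}(1-s_{X_{0},1})}\,\frac{g_{X}}{\lambda_{X}}
\end{align*}
with $D_{4}=10$, and a fortiori with $D_{4}=10^{15}$.}
\begin{proof}
Closed geodesics on $X$ project to closed geodesics on $X_{0}$, so \eqref{final} holds with
$\ell=\ell_{X_{0}}$. Each additional factor in the stated bound is at least $1$.
\end{proof}
\end{nn}

\begin{nn}\label{5.3}
\textbf{Corollary.} \emph{Let $X$ be a finite, possibly ramified, covering of a compact Riemann
surface $X_{0}$ of genus $g_{X_{0}}>1$. Let $r_{X_{0}}$ be the minimum of $\ell_{X_{0}}$ and the
hyperbolic distances between distinct branch points in $X_{0}$. Then}
\begin{align*}
\dF(X)\leq\frac{10}{(1-e^{-r_{X_{0}}/4})^{2}}\,\frac{g_{X}}{\lambda_{X}}.
\end{align*}
\begin{proof}
By \eqref{final}, it suffices to show that $\ell_{X}\geq r_{X_{0}}$. The covering map does not
increase hyperbolic lengths, by the Schwarz--Pick lemma. A closed geodesic on $X$ of length less
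than $r_{X_{0}}$ would therefore be mapped into an open disc of radius $r_{X_{0}}/2$. This disc is
embedded and contains at most one branch point, so the components of its preimage are discs. The
geodesic would then be contractible, which is impossible.
\end{proof}
\end{nn}

\begin{nn}\label{5.4}
\textbf{Remarks.} (i) The bounds in Corollaries~6.3 and~6.4 of \cite{JK14} arise from
\eqref{final} with $\ell=\ell_{X}$ and from Corollary~\ref{5.3}, respectively, on inserting
factors which are at least $1$.

(ii) We have used Faltings's own normalization \eqref{faltings}. A change of normalization which
shifts $\dF(X)$ by at most $c\,g_{X}$ only replaces the constant $10$ by $10+c$.

(iii) The argument gives an upper bound only. It does not yield the large genus asymptotics of
\cite{JKSS}, which are derived from the exact identity of \cite{JK09}.
\end{nn}

\end{document}
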